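\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\src}{\mathbf{s}}
\newcommand{\trg}{\mathbf{t}}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{Iso}

\title[A direct proof of the ideal intersection property]{A direct proof of the ideal intersection property for relatively topologically principal groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

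\begin{abstract}
We give a short proof of a theorem of Eagle, Goerke, and Laca: when a Hausdorff \'etale groupoid $G$ is topologically principal relative to a family of open subgroupoids, their reduced C*-algebras jointly detect the ideals of $C^*_r(G)$. The proof consists of conjugating by one bump function and evaluating at one point. It uses neither extensions of states nor C*-algebras of isotropy groups, and it works unchanged under a strictly weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Faithfulness of a representation of a C*-algebra is easier to check when it can be tested on smaller subalgebras. A family of C*-subalgebras is said to \emph{detect ideals} if every representation that is faithful on each member of the family is faithful. Eagle, Goerke, and Laca \cite[Theorem~4.6]{EGL} showed that the C*-algebras of a family of open subgroupoids of a Hausdorff \'etale groupoid $G$ detect ideals in $C^*_r(G)$ whenever, at a dense set of units, the isotropy group can be conjugated into a member of the family. They call this condition \emph{relative topological principality}.

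In this paper we prove their theorem, in full generality, directly from the definition of the reduced norm. Given $f\in C_c(G)$ and a unit $u$ as above, we find a contraction $b$ such that $bfb^*$ is supported in one of the subgroupoids and takes the value $f(u)$. A representation $\rho$ that is faithful on the C*-algebra of that subgroupoid preserves the norm of $bfb^*$, so $|f(u)|\leq\norm{\rho(f)}$. The theorem follows at once.

Section~\ref{sec:prelim} fixes notation and verifies the three textbook facts that we use. Section~\ref{sec:earlier} describes the earlier proofs and what we borrow from them. The theorem and its proof are in Section~\ref{sec:main}. We finish in Section~\ref{sec:compact} with a strengthening that comes from the same argument.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a locally compact Hausdorff \'etale groupoid with source and target maps $\src,\trg\colon G\to G^{(0)}$. No countability is assumed. For $u\in G^{(0)}$ we put $G_u=\src^{-1}(u)$ and $G^u_u=\src^{-1}(u)\cap\trg^{-1}(u)$. The union of the isotropy groups $G^u_u$ is denoted by $\Iso(G)$, and its interior by $\Iso(G)^\circ$. For $A,B\subseteq G$, the set $AB$ of all defined products is open if $A$ and $B$ are open, and compact if they are compact. A set $\Gamma$ on which $\src$ and $\trg$ are injective is a \emph{bisection}; it satisfies $\Gamma^{-1}\Gamma=\src(\Gamma)$ and $\Gamma\Gamma^{-1}=\trg(\Gamma)$. For open $U\subseteq G$ we identify $C_c(U)$ with $\{f\in C_c(G):\supp f\subseteq U\}$.

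The space $C_c(G)$ is a $*$-algebra under
\[
(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})},
\]
and $\supp(fg)\subseteq(\supp f)(\supp g)$. Its regular representation $\lambda_u$ on $\ell^2(G_u)$ has matrix entries $\langle\lambda_u(f)\delta_\beta,\delta_\alpha\rangle=f(\alpha\beta^{-1})$, and $C^*_r(G)$ is its completion in the norm $\norm{f}=\sup_u\norm{\lambda_u(f)}$, see \cite{Renault}. The following standard facts can be read off from these matrices.

\begin{enumerate}
\item\label{fact:Phi} \emph{Restriction of functions extends to a contraction $\Phi\colon C^*_r(G)\to C_0(G^{(0)})$, and $\Phi(a^*a)=0$ only if $a=0$.}
The extension is $\Phi(a)(u)=\langle\lambda_u(a)\delta_u,\delta_u\rangle$. Right translation by $\gamma\in G$ intertwines $\lambda_{\trg(\gamma)}$ with $\lambda_{\src(\gamma)}$, so $\norm{\lambda_{\src(\gamma)}(a)\delta_\gamma}^2=\Phi(a^*a)(\trg(\gamma))$. This gives the second assertion.

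\smallskip
\item\label{fact:bis} \emph{If $b\in C_c(G)$ is supported in a bisection, then $\norm{b}\leq\sup|b|$.}
Indeed, each row and each column of $\lambda_u(b)$ has at most one nonzero entry.

\smallskip
\item\label{fact:sub} \emph{If $H$ is an open subgroupoid, then $C^*_r(H)$ is the closure of $C_c(H)$ in $C^*_r(G)$.}
Indeed, $\lambda_u|_{C_c(H)}$ is the direct sum of a zero representation and of one regular representation of $H$ for each nonempty coset $H\alpha\subseteq G_u$. Every regular representation of $H$ occurs in this way, so the two norms on $C_c(H)$ agree.
\end{enumerate}

\section{Ideal detection and earlier proofs}\label{sec:earlier}

The first results on ideal detection in this setting concern the subalgebra $C_0(G^{(0)})$ under an assumption of topological freeness. See Kawamura and Tomiyama \cite{KT} and Archbold and Spielberg \cite{AS} for group actions, Exel, Laca, and Quigg \cite{ELQ} for partial actions, and Exel \cite{Exel} for groupoids. A classical strategy there is to cut $f\in C_c(G)$ down by a function $h$ on the unit space so that $hfh=h\Phi(f)h$, and then to use the faithfulness of $\Phi$. Komura \cite[Section~1.6]{Komura} has recently given an elementary account of this argument for effective groupoids, that is, those with $\Iso(G)^\circ=G^{(0)}$.

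When $G$ is not effective, cutting down no longer isolates $\Phi(f)$, because the isotropy survives. Brown, Nagy, Reznikoff, Sims, and Williams \cite[Theorem~3.1]{BNRSW} dealt with this by studying states that factor through C*-algebras of isotropy groups. They showed that $C^*_r(\Iso(G)^\circ)$ detects ideals when $G$ is second countable, and Starling \cite[Theorem~2.1]{St22} extended this to certain smaller open subgroupoids. We know of two routes to the theorem of Eagle, Goerke, and Laca, and both also pass through C*-algebras of isotropy groups.

\begin{itemize}
\item The proof in \cite{EGL} follows \cite{BNRSW} and takes seven lemmas. It implements conjugation by bisections with partial isometries in $C^*_r(G)^{**}$. It then applies a unique state extension theorem of Armstrong \cite[Theorem~5.4]{Armstrong}, and shows that the GNS representations of the extended states are jointly faithful.

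\smallskip
\item As Neshveyev observed (see the acknowledgements in \cite{EGL}), the theorem also follows from the theory of isotropy fibers of Christensen and Neshveyev \cite{CN}. For a single subgroupoid containing the isotropy at a dense set of units, see \cite[Theorem~4.7]{CN} and the recent refinement \cite[Proposition~2.2]{St26}, which also cover non-Hausdorff groupoids under a countability assumption. The final deduction is short once the theory is available. The theory requires possibly exotic completions $C^*_e(G^u_u)$, defined through induced representations, together with completely positive maps $C^*_r(G)\to C^*_e(G^u_u)$ and a formula for the exotic norm \cite[Theorem~1.8]{CN}. One then shows that these maps carry an ideal to an invariant family of ideals \cite[Lemmas~2.1 and~2.3]{CN}, and compares these fibers with those for the subgroupoid \cite[Proposition~4.6]{CN}.
\end{itemize}

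Our proof returns to the classical strategy, and its ingredients are not new. Cutting a function down into an open subgroupoid comes from \cite[Lemma~3.3(b)]{BNRSW}, see also \cite[Lemma~4.15]{EGL}. Moving along an orbit with a bump function on a bisection is a standard device, used for instance in the proof of \cite[Lemma~2.3]{CN}. What we add is the observation that the part of $f$ surviving the cut never has to be analysed. Its norm is at least $|f(u)|$ whatever the isotropy may be, and this bound is enough.

\section{Relative topological principality}\label{sec:main}

\begin{defn}[{\cite[Definition~4.1]{EGL}}]\label{def:rtp}
Let $\HH$ be a family of open subgroupoids of $G$. Write $X_\HH$ for the set of units $u$ admitting an open bisection $\Gamma$ and a member $H\in\HH$ with
\begin{equation}\label{eq:hyp}
u\in\src(\Gamma)\qquad\text{and}\qquad\Gamma G^u_u\Gamma^{-1}\subseteq H.
\end{equation}
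The groupoid $G$ is \emph{topologically principal relative to} $\HH$ when $X_\HH$ is dense in $G^{(0)}$.
\end{defn}

\begin{thm}[{\cite[Theorem~4.6]{EGL}}]\label{thm:main}
Assume that the Hausdorff \'etale groupoid $G$ is topologically principal relative to $\HH$, and let $\rho$ be a representation of $C^*_r(G)$. Then $\rho$ is faithful if and only if it is faithful on $C^*_r(H)$ for every $H\in\HH$.
\end{thm}

\begin{proof}
One implication is trivial, so suppose that $\rho$ is faithful, hence isometric, on each $C^*_r(H)$. Fix $f\in C_c(G)$ and $u\in X_\HH$. Take $\Gamma$ and $H$ as in \eqref{eq:hyp}, and let $\gamma$ be the element of $\Gamma$ with source $u$.

The set $K:=\supp f\setminus\Gamma^{-1}H\Gamma$ is compact, and by \eqref{eq:hyp} it misses $G^u_u$. So its image under $(\trg,\src)$ is a closed subset of $G^{(0)}\times G^{(0)}$ that misses $(u,u)$, and hence misses $V\times V$ for some open neighborhood $V\subseteq G^{(0)}$ of $u$. This means that $V(\supp f)V\subseteq\Gamma^{-1}H\Gamma$.

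Choose $b\in C_c(\Gamma V)$ with values in $[0,1]$ and $b(\gamma)=1$. Since $\Gamma\Gamma^{-1}$ consists of units,
\[
\supp(bfb^*)\subseteq\Gamma V(\supp f)V\Gamma^{-1}\subseteq\Gamma\Gamma^{-1}H\Gamma\Gamma^{-1}\subseteq H,
\]
so $bfb^*\in C^*_r(H)$ by \ref{fact:sub}. Since $\gamma$ is the only element of $\Gamma$ with target $\trg(\gamma)$, we have $(bfb^*)(\trg(\gamma))=b(\gamma)f(u)\overline{b(\gamma)}=f(u)$. Therefore, by \ref{fact:Phi} and \ref{fact:bis},
\begin{equation}\label{eq:key}
|f(u)|\leq\norm{bfb^*}=\norm{\rho(b)\rho(f)\rho(b)^*}\leq\norm{\rho(f)}.
\end{equation}

As $f$ is continuous and $X_\HH$ is dense, it follows that $\norm{\Phi(f)}\leq\norm{\rho(f)}$. This inequality extends by continuity from $C_c(G)$ to $C^*_r(G)$. If $\rho(a)=0$, it gives $\Phi(a^*a)=0$, and so $a=0$ by \ref{fact:Phi}.
\end{proof}

\begin{rem}
Apart from Section~\ref{sec:prelim}, the proof uses only Urysohn's lemma and the fact that an injective $*$-homomorphism of C*-algebras is isometric. The isotropy group enters only as a set to be avoided by $K$. There is also no need to transfer faithfulness from $H$ to its conjugates, since the single function $b$ both cuts $f$ down and moves it into $H$.
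\end{rem}

\section{Isotropy in compact sets}\label{sec:compact}

The proof above involves only the part of $G^u_u$ lying in $\supp f$, and it allows the dense set of units to vary with $f$. For a compact set $C\subseteq G$, define $X_\HH(C)\supseteq X_\HH$ as in Definition~\ref{def:rtp}, with $G^u_u\cap C$ in place of $G^u_u$.

\begin{thm}\label{thm:compact}
The conclusion of Theorem~\ref{thm:main} holds whenever $X_\HH(C)$ is dense in $G^{(0)}$ for every compact set $C\subseteq G$.
\end{thm}

\begin{proof}
The inclusion in \eqref{eq:hyp} was used only to see that $K$ misses $G^u_u$. This remains true for $u\in X_\HH(\supp f)$, because $K\subseteq\supp f$. Thus for each $f\in C_c(G)$ the inequality \eqref{eq:key} holds at a dense set of units, and the last paragraph of the proof applies.
\end{proof}

The next example shows that this hypothesis is strictly weaker than relative topological principality.

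\begin{example}
Let $G$ be the discrete group of finitely supported permutations of $\mathbb{N}$, and let $H$ be the subgroup fixing every odd number. Since $H$ is a proper subgroup, $X_{\{H\}}$ is empty. However, the elements of a finite set $C\subseteq G$ move only finitely many points, and some $\gamma\in G$ carries all these points to even numbers. Then $\gamma C\gamma^{-1}\subseteq H$. By Theorem~\ref{thm:compact}, $C^*_r(H)$ detects ideals in $C^*_r(G)$.
\end{example}

We also recover the ideal detection theorem of \cite{BNRSW}, with no countability assumption and no appeal to the Baire category theorem. For effective $G$ this is contained in \cite[Theorem~7.29]{KM}, see also \cite{Komura}.

\begin{cor}[{cf.\ \cite[Theorem~3.1]{BNRSW} and \cite[Theorem~4.8]{CN}}]
For every Hausdorff \'etale groupoid $G$, the subalgebra $C^*_r(\Iso(G)^\circ)$ detects ideals in $C^*_r(G)$.
\end{cor}

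\begin{proof}
Put $H=\Iso(G)^\circ$. The set $N=\Iso(G)\setminus H$ is the boundary of a closed set, so it is nowhere dense in $G$. Cover a given compact set $C$ by open bisections $U_1,\dots,U_n$. Since $\src$ maps each $U_i$ homeomorphically onto an open set, the finite union $\bigcup_i\src(N\cap U_i)$ is nowhere dense in $G^{(0)}$. Every unit $u$ outside this union satisfies $G^u_u\cap C\subseteq H$, and so belongs to $X_{\{H\}}(C)$, with $\Gamma=G^{(0)}$. Now apply Theorem~\ref{thm:compact}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. J. Archbold and J. S. Spielberg, \emph{Topologically free actions and ideals in discrete C*-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem{Armstrong} B. Armstrong, \emph{A uniqueness theorem for twisted groupoid C*-algebras}, J. Funct. Anal. \textbf{283} (2022); arXiv:2103.03063.

\bibitem{BNRSW} J. H. Brown, G. Nagy, S. Reznikoff, A. Sims, and D. P. Williams, \emph{Cartan subalgebras in C*-algebras of Hausdorff \'etale groupoids}, Integral Equations Operator Theory \textbf{85} (2016), 109--126.

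\bibitem{CN} J. Christensen and S. Neshveyev, \emph{Isotropy fibers of ideals in groupoid C*-algebras}, Adv. Math. \textbf{447} (2024); arXiv:2308.10768.

\bibitem{EGL} C. J. Eagle, G. Goerke, and M. Laca, \emph{Relative topological principality and the ideal intersection property for groupoid C*-algebras}, arXiv:2312.03204.

\bibitem{Exel} R. Exel, \emph{Non-Hausdorff \'etale groupoids}, Proc. Amer. Math. Soc. \textbf{139} (2011), 897--907.

\bibitem{ELQ} R. Exel, M. Laca, and J. Quigg, \emph{Partial dynamical systems and C*-algebras generated by partial isometries}, J. Operator Theory \textbf{47} (2002), 169--186.

\bibitem{KT} S. Kawamura and J. Tomiyama, \emph{Properties of topological dynamical systems and corresponding C*-algebras}, Tokyo J. Math. \textbf{13} (1990), 251--257.

\bibitem{Komura} F. Komura, \emph{Cartan-preserving *-automorphism groups: realization and obstructions for compact abelian groups}, arXiv:2607.18844.

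\bibitem{KM} B. K. Kwa\'sniewski and R. Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021), 271--335.

\bibitem{Renault} J. Renault, \emph{A groupoid approach to C*-algebras}, Lecture Notes in Mathematics, vol.~793, Springer, Berlin, 1980.

\bibitem{St22} C. Starling, \emph{A new uniqueness theorem for the tight C*-algebra of an inverse semigroup}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{44} (2022), 88--112.

\bibitem{St26} C. Starling, \emph{Uniqueness theorems for combinatorial C*-algebras}, arXiv:2604.21116.

\end{thebibliography}

\end{document}
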